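# Lyapunov Theorems over Flows with Periodic Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flows over which evolution semigroups obey a spectral mapping theorem. For the exact theorem, the weak theorem and Gearhart's resolvent criterion, we give conditions on the periods of the flow that are necessary and sufficient for validity for all Banach space cocycles. Over every flow, Gearhart's criterion holds for cocycles in Hilbert space, and the weak theorem holds for compact cocycles. The results are valid on $L_p$ and on $C_0$.

## 1. Introduction

Let $\varphi^t$ be a continuous flow on a locally compact metric space $X$, and consider the equation $y'=A(\varphi^tx)y$ in a complex Banach space $E$. Its solutions are described by a *cocycle*, that is, a jointly strongly continuous map $\Phi:X\times\mathbb R_+\to L(E)$ with
$$\Phi(x,0)=I,\qquad \Phi(x,t+s)=\Phi(\varphi^tx,s)\Phi(x,t),\qquad M:=\sup_{x\in X,\ 0\le t\le1}\|\Phi(x,t)\|<\infty .$$
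Their asymptotic behavior is governed by the spectrum of the evolution semigroup
$$(T^tf)(x)=\Big(\frac{d\mu\circ\varphi^{-t}}{d\mu}(x)\Big)^{1/p}\Phi(\varphi^{-t}x,t)f(\varphi^{-t}x).\tag{1}$$
This is a $C_0$-semigroup on $\mathcal E=L_p(X,\mu;E)$, $1\le p<\infty$, where $\mu$ is a $\sigma$-finite quasi-invariant Radon measure of full support. We also allow $\mathcal E=C_0(X;E)$; then we write $p=\infty$ and omit the first factor.

A Lyapunov theorem recovers $\sigma(T^t)$ from the generator $\Gamma$. There are three standard forms, each implying the next. All are required for every $t>0$.

- **(S)** $\sigma(T^t)\setminus\{0\}=\exp(t\sigma(\Gamma))$.
- **(W)** $\sigma(T^t)\setminus\{0\}=\overline{\exp(t\sigma(\Gamma))}\setminus\{0\}$.
- **(G)** $e^{\lambda t}\in\rho(T^t)$ if and only if
$$\lambda+\tfrac{2\pi i}{t}\mathbb Z\subset\rho(\Gamma)\quad\text{and}\quad\sup_{k\in\mathbb Z}\big\|(\Gamma-\lambda-\tfrac{2\pi ik}{t})^{-1}\big\|<\infty.\tag{R}$$

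Latushkin and Montgomery-Smith [LM1, LM2] proved (S) for translations of the line and every $E$. For constant coefficients over a circle, they proved the case of (G) in which $t$ is the period. When $X$ is a point, (G) is true in Hilbert space [Ge, P] and false in general. The answer therefore depends on the periodic orbits, and we determine exactly how.

Let $\ell(x)\in[0,\infty]$ be the minimal period of $x$, with $\ell=0$ at rest points and $\ell=\infty$ at aperiodic points. This function is lower semicontinuous, so its points of continuity form a dense invariant set $X_c$. We call
$$\Pi=\{\ell(x):x\in X_c,\ \ell(x)<\infty\}$$
the set of *essential periods*. Our main result, Theorem 4, says that for all cocycles over a given flow:

- (S) holds exactly when $\Pi=\varnothing$;
- (W) holds exactly when $0\notin\Pi$ and $\Pi$ has no finite accumulation point;
- (G) holds exactly when $\inf\Pi>0$.

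We also obtain results with no hypothesis on the flow. A failure of (G) always comes from arbitrarily short orbits. It cannot occur when $E$ is a Hilbert space, although $\mathcal E$ itself need not be one. For compact cocycles, in particular for $\dim E<\infty$, even (W) holds.

The proofs are arranged as follows. Section 2 passes from approximate eigenvectors of $T^1$ to solutions over single orbits, and from these back to $\Gamma$. Its main step is an averaging over the frequencies $2\pi k$, combined with two integrations by parts. Section 3 treats an arbitrary flow. Section 4 gives the classification and a criterion for exponential dichotomy.

The subject goes back to Mather [M] and Chicone and Swanson [CS]; see [CL] for a full account. The condition $\Pi=\varnothing$ means that aperiodic points are dense. That it implies (S) was proved in our setting by Latushkin and Schnaubelt [LS1, LS2], and we only recover it. For flows with open sets of periodic orbits, the known substitute is the annular hull theorem, which identifies the circles meeting $\sigma(T^t)$ but not the points on them. See [LS1] for periods bounded below, [CS, CLM] for finite-dimensional fibres, and [LMS] for scalar advection. Arendt and Greiner [AG] proved (W) for positive groups on scalar $C_0(X)$. Our Lemma 2 is a version, sensitive to periods, of the Mañé sequences used in [CL, Sh]. Our counterexamples are built from those of [GVW] and [Z].

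*Notation.* The norm of $E$ is $|\cdot|$, the unit circle is $\mathbb T$, and $\sigma_{ap}$ is the approximate point spectrum. We put $H_x=\{t:\varphi^tx=x\}$ and $H_x^\perp=\{\beta\in\mathbb R:e^{i\beta h}=1\text{ for all }h\in H_x\}$, and $\inf\varnothing=\infty$. The letter $C$ denotes constants depending only on $M$. We fix a smooth $\psi_0:\mathbb R\to[0,1]$ that is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$.

## 2. Case of a single orbit

A *field over* $x$ is a bounded continuous function $v:\mathbb R\to E$ invariant under translations from $H_x$. Its *defect* at the frequency $\xi\in\mathbb R$ is
$$\sup_{t\in\mathbb R,\ 0\le s\le1}\big|e^{-i\xi s}\Phi(\varphi^tx,s)v(t)-v(t+s)\big|.$$
Let $\gamma_x(\xi)$ be the infimum of the defects of fields with $\|v\|_\infty=1$. We have
$$|\gamma_x(\xi)-\gamma_x(\xi')|\le M|\xi-\xi'|,\qquad \gamma_x(\xi+\beta)=\gamma_x(\xi)\quad(\beta\in H_x^\perp).\tag{2}$$
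The second relation follows by multiplying fields by $e^{-i\beta t}$.

**Lemma 1.** *For each $K$ there is $K'=K'(K,M)$ with the following properties.*

1. *If $\|f\|\le K\|(\Gamma-i\xi)f\|$ on the domain of $\Gamma$, then $\gamma_x(\xi)\ge1/K'$ for every $x$.*
2. *If $\|f\|\le K\|T^1f-f\|$ on $\mathcal E$, then for every $x$ and every bounded sequence $(v_j)_{j\in\mathbb Z}$ invariant under $H_x\cap\mathbb Z$,*
$$\sup_j|v_j|\le K'\sup_j|\Phi(\varphi^jx,1)v_j-v_{j+1}|.$$

*Proof.* (1) Multiplying $\Phi$ by $e^{-i\xi t}$, we may take $\xi=0$. Let $v$ be a field with $\|v\|_\infty=1$ and defect $d\le\frac14$. Moving $x$ along its orbit, assume $|v(0)|\ge\frac12$. Then $|v|\ge1/(4M)$ on $[-1,0]$. The hypothesis, applied to $\int_0^1T^sf\,ds$, gives
$$\|f\|\le\int_0^1\|T^sf-f\|\,ds+K\|T^1f-f\|,\qquad f\in\mathcal E.\tag{3}$$

Let $V^t$ be the isometric group given by (1) with $\Phi=I$. For bounded continuous $F:X\to E$, put $P^tF(x')=\Phi(\varphi^{-t}x',t)F(\varphi^{-t}x')$. Then $T^t(gF)=(V^tg)(P^tF)$ for scalar $g$.

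Fix $a\in(0,1]$ with $(1+K)(e^a-1)\le\frac12$. Take continuous scalar functions $\rho_m\ge0$ of norm one whose compact supports shrink to $x$, and set
$$g_m=\Big(\int_{\mathbb R}e^{-pa|t|}(V^t\rho_m)^p\,dt\Big)^{1/p},\qquad\text{or}\quad g_m=\sup_te^{-a|t|}V^t\rho_m\ \text{ if }p=\infty .$$
Then $e^{-a|s|}g_m\le V^sg_m\le e^{a|s|}g_m$. Also, for each bounded continuous $F$,
$$\|g_mF\|\to N(F):=\big\|e^{-a|t|}F(\varphi^tx)\big\|_{L_p(\mathbb R;E)}.$$
Indeed, for $p<\infty$ we have $\|g_mF\|^p=\int e^{-pa|t|}\int_X\rho_m^p|F\circ\varphi^t|^p\,d\mu\,dt$, and the same formula with suprema holds for $p=\infty$.

For $0\le s\le1$,
$$\|T^s(g_mF)-g_mF\|\le e^a\|g_m(P^sF-F)\|+(e^a-1)\|g_mF\|.$$
Insert this in (3), absorb the last term, and let $m\to\infty$. We get
$$N(F)\le2e^a(1+K)\sup_{0\le s\le1}N(P^sF-F).$$
For any $R$, Dugundji's extension theorem provides $F$ with $|F|\le1$ and $F(\varphi^tx)=v(t)$ for $|t|\le R$. Letting $R\to\infty$ gives $e^{-a}/(4M)\le2e^a(1+K)(2/a)\,d$, which proves (1).

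(2) Repeat the argument with $\mathbb Z$ in place of $\mathbb R$ and sums in place of integrals. The hypothesis replaces (3), and $N(F)\ge|v_0|\ge\frac12$. ∎

**Definition.** Let $n\ge4$ be an integer. An *$n$-solution over $x$* is a function $u(t)=\Phi(\varphi^{-n}x,t+n)y$, $t\ge-n$, such that for all integers $|j|\le n$,
$$|u(0)|=1,\qquad|u(j)|<4,\qquad|u(j)-u(0)|<\tfrac12\ \text{ if }j\in H_x.$$

Note that $|u|\le4M$ on $[-n,n]$. We put $u(t)=0$ for $t<-n$, and $\psi(t)=\psi_0(t/n)$.

**Lemma 2.** *The following are equivalent:*

1. *$1\in\sigma_{ap}(T^1)$;*
2. *for every $n$ there is an $n$-solution over some point of $X$;*
3. *for every $n$ there is an $n$-solution over some point of $X_c$.*

*Proof.* The points carrying an $n$-solution form an open set, since the inequalities are strict and the conditions $\varphi^jx\ne x$ are open. Hence (2)⇔(3).

(1)⇒(2). Fix $n$, and let $\|f\|=1$, $\|T^1f-f\|\le\eta$. Put $y_j=V^{-j}f$ and $r_j=V^{-j-1}(T^1f-f)$. Then, almost everywhere if $p<\infty$,
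$$r_j(x)=\Phi(\varphi^jx,1)y_j(x)-y_{j+1}(x),\qquad y_{j+h}(x)=y_j(x)\quad(h\in H_x\cap\mathbb Z).$$
The second identity holds because $V^h$ acts trivially on the fixed set of $\varphi^h$. We claim that for some such $x$ and some index $m$ we have $y_m(x)\ne0$ and
$$|y_{m+j}(x)|\le e\,|y_m(x)|,\qquad|r_{m+j}(x)|\le e\,c_n\eta\,|y_m(x)|\qquad(|j|\le n),\tag{4}$$
where $c_n$ does not depend on $\eta$.

For $p=\infty$, take $m=0$ and a maximum point of $|f|$. For $p<\infty$, choose $c_n^p>\sum_je^{-p|j|/n}$. Integration shows that, on a set of positive measure,
$$\sum_je^{-p|j|/n}|r_j|^p<c_n^p\eta^p|y_0|^p\quad\text{and}\quad\sum_je^{-p|j|/n}|y_j|^p<\infty.$$
At such a point, an index $m$ maximizing $e^{-|m|/n}|y_m(x)|$ satisfies (4).

The solution over $\varphi^mx$ with $u(-n)=y_{m-n}(x)$ satisfies $|u(j)-y_{m+j}(x)|\le2nM^{2n}e\,c_n\eta|y_m(x)|$ for $|j|\le n$. For small $\eta$, its normalization is an $n$-solution.

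(2)⇒(1). Put $v_j=\sum_{h\in H_x\cap\mathbb Z}(\psi u)(j+h)$, and let $r$ be the number of points of $H_x\cap\mathbb Z$ in $[-n/4,n/4]$. Then $|v_0|\ge r/2$. On the other hand,
$$\Phi(\varphi^jx,1)v_j-v_{j+1}=\sum_h\big(\psi(j+h)-\psi(j+h+1)\big)u(j+h+1)$$
has at most $5r$ nonzero terms, each of norm at most $C/n$. Since $n$ is arbitrary, Lemma 1(2) shows that $T^1-I$ is not bounded below. ∎

The next estimate is the core of the paper.

**Lemma 3.** *Suppose there is an $n$-solution over $x$. Put $\ell=\ell(x)$ and $\delta=\inf_{k\in\mathbb Z}\gamma_x(2\pi k)$.*

1. *If $\ell>0$, then $\gamma_x(\xi)\le C/\min(n,\ell)$ for all $\xi$.*
2. *If $\ell>0$, then $\delta^2\le C\big(n^{-2}+(n\ell)^{-1}\big)$.*
3. *If $\ell\le1$ and $E$ is a Hilbert space, then $\delta^2\le C/n$.*

*Proof.* Let $dh$ be a Haar measure on $H=H_x$. For smooth $\chi$ supported in $(-n/2,n/2)$, define the field
$$v_{\chi,\xi}(t)=\int_He^{-i\xi(t+h)}(\chi u)(t+h)\,dh .$$
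Since $\Phi(\varphi^tx,s)u(t+h)=u(t+h+s)$ whenever $t+h\ge-n$, we have
$$v_{\chi,\xi}(t+s)-e^{-i\xi s}\Phi(\varphi^tx,s)v_{\chi,\xi}(t)=\int_0^se^{-i\xi(s-r)}\Phi(\varphi^{t+r}x,s-r)v_{\chi',\xi}(t+r)\,dr.\tag{5}$$
Therefore $\gamma_x(\xi)\|v_{\chi,\xi}\|_\infty\le M\|v_{\chi',\xi}\|_\infty$. Using this twice gives
$$\delta^2|v_{\psi,2\pi k}(0)|\le M^2\|v_{\psi'',2\pi k}\|_\infty,\qquad k\in\mathbb Z.\tag{6}$$

(1) Use counting measure and $\chi=\psi_0(\cdot/b)$, where $b=\min(n,\ell)$. The translates of $\chi$ by $H$ have disjoint supports. Hence $|v_{\chi,\xi}(0)|=1$ and $\|v_{\chi',\xi}\|_\infty\le C/b$.

(2) With counting measure, the right side of (6) is at most $Cn^{-2}(1+n/\ell)$. On the left,
$$\lim_{N\to\infty}\frac1{2N+1}\sum_{|k|\le N}v_{\psi,2\pi k}(0)=\sum_{h\in H\cap\mathbb Z}\psi(h)u(h).$$
This vector has norm at least $\frac12$, because each $u(h)$ involved is within $\frac12$ of the unit vector $u(0)$.

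(3) If $\ell=0$, let $dh$ be Lebesgue measure and $\mathcal M(a_k)=\sum_ka_k$. Otherwise, let $dh$ be $\ell$ times counting measure and
$$\mathcal M(a_k)=\ell^{-1}\lim_{N\to\infty}(2N+1)^{-1}\sum_{|k|\le N}a_k.$$
For continuous $g:H\to E$ supported in $[-n,n]$, put $\hat g(k)=\int_He^{-2\pi ikh}g(h)\,dh$. Orthogonality of the characters gives, in both cases,
$$\mathcal M(|\hat g(k)|^2)=\int_{H/(H\cap\mathbb Z)}\Big|\sum_{j\in H\cap\mathbb Z}g(h+j)\Big|^2dh\le Cn^2\sup|g|^2.\tag{7}$$

Our fields have a period in $(0,1]$, so (5) yields
$$\|v_{\psi'',2\pi k}\|_\infty\le M|v_{\psi'',2\pi k}(0)|+M\int_0^1|v_{\psi''',2\pi k}(r)|\,dr .$$
Here $|v_{\chi,2\pi k}(r)|=|\hat g(k)|$ with $g(h)=(\chi u)(r+h)$. Square (6), apply $\mathcal M$, and use (7). This gives
$$\delta^4\,\mathcal M\big(|v_{\psi,2\pi k}(0)|^2\big)\le Cn^2\cdot n^{-4}.$$

It remains to bound the mean on the left from below. The points of $H\cap(-1,0]$ are distinct modulo $\mathbb Z$ and form a set of measure at least $1$. For each such point $h$,
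$$\Big|\Phi(x,-h)\sum_{j\in H\cap\mathbb Z}(\psi u)(h+j)\Big|=\Big|\sum_{j\in H\cap\mathbb Z}\psi(h+j)u(j)\Big|\ge\tfrac12\psi(h)=\tfrac12 .$$
By the equality in (7), the mean is at least $(2M)^{-2}$. ∎

## 3. Case of an arbitrary flow

We use the following facts about all $C_0$-semigroups [EN, §§IV.1, IV.3]:

- $\exp(t\sigma(\Gamma))\subset\sigma(T^t)$, and the same holds for $\sigma_{ap}$;
- $e^{\lambda t}\in\rho(T^t)$ implies (R);
- if $T^t-e^{\lambda t}$ has nondense range, then $\lambda+2\pi ik/t\in\sigma(\Gamma)$ for some $k$;
- the boundary of $\sigma(\Gamma)$ lies in $\sigma_{ap}(\Gamma)$.

We may change the unit of time and multiply $\Phi$ by $e^{-\lambda t}$. So to prove (S), (W) or (G), it suffices to take $t=1$ and $\lambda=0$ and to assume $1\in\sigma_{ap}(T^1)$. Lemma 2 then gives $n$-solutions $u_n$ over points $x_n\in X_c$. Put $\ell_n=\ell(x_n)$. Along a subsequence, one of three alternatives occurs.

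- **(A)** $\ell_n\to\infty$. Then $i\mathbb R\subset\sigma_{ap}(\Gamma)$ by Lemmas 3(1) and 1.
- **(B)** $\ell_n\to L\in(0,\infty)$. By Lemma 3(2), there are integers $k_n$ with $\gamma_{x_n}(2\pi k_n)\to0$. Then (R) fails by Lemma 1.
- **(C)** $\ell_n\to0$.

For a general semigroup, (R) must be strengthened to a Fourier multiplier estimate [LM1, Theorem 2]. For the semigroup (1), nothing beyond (R) is needed away from the short orbits.

**Theorem 1.** *Let $\varepsilon>0$, let $Y$ be the closure of the interior of $\{\ell\le\varepsilon\}$, and let $T_Y^t$ be the semigroup (1) on $C_0(Y;E)$. The following are equivalent:*

1. *$e^{\lambda t}\in\rho(T^t)$ on $\mathcal E$;*
2. *(R) holds and $e^{\lambda t}\notin\sigma_{ap}(T_Y^t)$.*

*Proof.* Normalize as above. Lemma 2, applied first on $Y$ and then on $X$, shows that $1\in\sigma_{ap}(T_Y^1)$ implies $1\in\sigma_{ap}(T^1)$. This gives (1)⇒(2).

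Conversely, suppose that (R) holds and $1\in\sigma(T^1)$. Then $1\in\sigma_{ap}(T^1)$, and (C) occurs. Since $\ell$ is continuous at $x_n$, we have $x_n\in Y$ for large $n$. An $n$-solution restricts to an $m$-solution for $m\le n$, so Lemma 2 gives $1\in\sigma_{ap}(T_Y^1)$. ∎

**Theorem 2.** *If $E$ is a Hilbert space, then (G) holds for every flow, every cocycle and every $p\in[1,\infty]$.*

*Proof.* Under (C), Lemma 3(3) gives integers $k_n$ with $\gamma_{x_n}(2\pi k_n)\to0$. So (R) fails in all three alternatives. ∎

When $X$ is a point, this is the theorem of Gearhart and Prüss.

**Definition.** A cocycle is *compact* if there is $t_0>0$ such that, for each $t_1>t_0$, the set $\{\Phi(x,t):x\in X,\ t_0\le t\le t_1\}$ consists of compact operators and is relatively compact in norm.

This is automatic if $\dim E<\infty$. It also holds if $X$ is compact and, for $t\ge t_0$, the cocycle is norm continuous with compact values.

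**Theorem 3.** *For a compact cocycle, (W) holds over every flow and for every $p\in[1,\infty]$.*

*Proof.* We must show that $1$ lies in the closure of $\exp\sigma(\Gamma)$. This is clear under (A), so assume $\ell_n\le L$ for all $n$. Let $q_n\le\infty$ be the least positive integer in $H_{x_n}$. The group $Z_n=\exp(iH_{x_n}^\perp)$ consists of the $q_n$-th roots of unity if $q_n<\infty$, and is dense in $\mathbb T$ otherwise.

Let $0<b\in H_{x_n}$ and $0\ne\zeta\in\sigma(\Phi(x_n,b))$. A power of $\Phi(x_n,b)$ is compact, so $\zeta$ is an eigenvalue with finite-dimensional eigenspace. In this space the commuting operators $\Phi(x_n,h)$, $0\le h\in H_{x_n}$, have a common eigenvector $w$. Thus $\Phi(x_n,h)w=e^{\lambda h}w$ for some $\lambda$ with $e^{\lambda b}=\zeta$. The function $e^{-\lambda t}\Phi(x_n,t)w$ extends periodically to a field of defect zero for the cocycle $e^{-\lambda t}\Phi$. By Lemma 1 and (2),
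$$e^\lambda Z_n\subset\exp\sigma(\Gamma).\tag{8}$$
Passing to a subsequence, we have two cases.

*Case $q_n=q<\infty$.* Put $B_n=\Phi(x_n,q)$, and let $w_n$ be the average of the vectors $u_n(jq)$, $0\le jq\le n$. Then $|w_n|\ge\frac12$ and $B_nw_n-w_n\to0$. Fix $m$ with $mq\ge t_0$. We may assume that $B_n^m$ converges in norm to a compact operator $B$.

There are arbitrarily small $r>0$ such that $\zeta^m\notin\sigma(B)$ whenever $|\zeta-1|=r$. On such a circle, the operators
$$(\zeta-B_n)^{-1}=\sum_{j=0}^{m-1}\zeta^jB_n^{m-1-j}(\zeta^m-B_n^m)^{-1}$$
are uniformly bounded for large $n$. By the maximum principle, $\sigma(B_n)$ must meet the disc $|\zeta-1|<r$ for large $n$. So (8) holds with numbers $\lambda_n$ such that $e^{q\lambda_n}\to1$. Hence $\operatorname{dist}(1,e^{\lambda_n}Z_n)\to0$.

*Case $q_n\to\infty$.* Choose $b_n\in H_{x_n}\cap[t_0,t_0+L]$. We may assume that $B_n=\Phi(x_n,b_n)$ converges in norm to a compact operator $B$. We have $u_n(jb_n)=B_nu_n((j-1)b_n)$ for fixed $j$ and large $n$. A diagonal argument therefore gives a bounded sequence $(w_j)_{j\in\mathbb Z}$ with $w_{j+1}=Bw_j$ and $|w_0|=1$.

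If $\sigma(B)$ missed $\mathbb T$, the Riesz decomposition of $B$ would force this sequence to vanish. So $\sigma(B)$ contains a point of $\mathbb T$. That point is isolated in $\sigma(B)$, and hence is a limit of points of $\sigma(B_n)$. Thus (8) holds with $\operatorname{Re}\lambda_n\to0$. The groups $Z_n$ become dense in $\mathbb T$, so again $\operatorname{dist}(1,e^{\lambda_n}Z_n)\to0$. ∎

## 4. Case of an arbitrary cocycle

**Theorem 4.** *Fix the flow, the exponent $p\in[1,\infty]$ and, if $p<\infty$, the measure $\mu$.*

1. *(S) holds for all cocycles in all Banach spaces if and only if $\Pi=\varnothing$.*
2. *(W) holds for all cocycles in all Banach spaces if and only if $0\notin\Pi$ and $\Pi$ has no finite accumulation point.*
3. *(G) holds for all cocycles in all Banach spaces if and only if $\inf\Pi>0$.*

*Proof of sufficiency.* In (1), only (A) can occur. In (3), alternative (C) is excluded.

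In (2), we need only consider (B), with $\ell_n=L$ for all $n$ in the subsequence. Write $2\pi k_n=\xi_n+2\pi m_n/L$, where $m_n\in\mathbb Z$ and $|\xi_n|\le\pi/L$. We may assume $\xi_n\to\xi$. By (2), $\gamma_{x_n}(\xi+2\pi m/L)\to0$ for every $m\in\mathbb Z$. By Lemma 1, all the points $i(\xi+2\pi m/L)$ lie in $\sigma(\Gamma)$. Finally,
$$\exp\big(i(\xi+2\pi m_n/L)\big)=e^{i(\xi-\xi_n)}\to1.\qquad∎$$

One construction serves for all three converses. Take points $x_n\in X_c$ with invariant open neighborhoods $W_n$, such that $\ell\le L'<\infty$ on $W=\bigcup W_n$. Choose $\theta\in C_c(W_n)$ with $0\le\theta\le1=\theta(x_n)$, and put
$$\theta_n(x)=\max_{0\le t\le L'}\theta(\varphi^tx).$$
This function is continuous and invariant, and it vanishes outside $W_n$.

Let $S_n$ be bounded operators on Banach spaces $E_n$ with $\|e^{tS_n}\|\le e^t$ for $t\ge0$. On the $\ell_2$-sum $E$ of the spaces $E_n$, define
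$$\Phi(x,t)=\bigoplus_ne^{tA_n(x)},\qquad A_n(x)=\theta_n(x)S_n-I.\tag{9}$$
This is a cocycle of contractions, equal to $e^{-t}I$ outside $W$.

**Lemma 4.** *Let $\operatorname{Re}\lambda>-1$. Suppose that, for all $n$ and all $x\in W$, with $\ell=\ell(x)$,*
$$\ell\,\big\|(I-e^{\ell(A_n(x)-\lambda)})^{-1}\big\|\le K\ \text{ if }\ell>0,\qquad\|(\lambda-A_n(x))^{-1}\|\le K\ \text{ if }\ell=0.$$
*Then $\|f\|\le\max\{Ke^{L'},(1+\operatorname{Re}\lambda)^{-1}\}\,\|(\lambda-\Gamma)f\|$ on the domain of $\Gamma$.*

*Proof.* First let $p=\infty$, and put $g=(\lambda-\Gamma)f$. Then
$$f-e^{-\lambda t}T^tf=\int_0^te^{-\lambda s}T^sg\,ds.$$
For $x\notin W$, let $t\to\infty$ to obtain $|f(x)|\le\|g\|/(1+\operatorname{Re}\lambda)$. For $x\in W$, take $t=\ell(x)$, or differentiate at $t=0$ if $x$ is a rest point. This gives
$$|f(x)|\le Ke^{L'}\int|g|\,dm_x,\tag{10}$$
where $m_x$ is the invariant probability measure on the orbit of $x$.

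For $p<\infty$, the semigroup splits over $W$ and $X\setminus W$. The second part has norm at most $e^{-t}$, so only the first needs attention. Let $\nu$ be a finite measure equivalent to $\mu|_W$, and put $\mu'=\int_Wm_x\,d\nu(x)$. This measure is finite and invariant. By Fubini's theorem and quasi-invariance, it is equivalent to $\mu|_W$. Multiplication by the $p$-th root of the density is an isometry intertwining the two semigroups, so we may replace $\mu|_W$ by $\mu'$.

The restrictions of functions from the domain of the generator on $C_0(X;E)$ now form a dense invariant subspace of the domain of $\Gamma$, hence a core. For these functions, raise (10) to the power $p$, apply Jensen's inequality, and integrate against $\mu'$. ∎

*Proof of necessity when $\inf\Pi=0$.* We show that (G) fails, and hence so do (W) and (S).

Following [GVW], let $A$ generate left translation on $E_0=C_0(\mathbb R_+)\cap L_1(\mathbb R_+,e^s\,ds)$, normed by the sum of the two norms. Narrow bumps show that $\|e^{tA}\|=1$ for all $t$. The bound $|(\lambda-A)^{-1}f(s)|\le\int_s^\infty|f|$ gives $\|(\lambda-A)^{-1}\|\le2$ for $\operatorname{Re}\lambda>0$, and hence for $\operatorname{Re}\lambda\ge0$.

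The Yosida approximants $B_n=nA(n-A)^{-1}$ have norm at most $2n$. They generate contraction semigroups converging strongly to $e^{tA}$. The identity
$$(\lambda-B_n)^{-1}=\frac1{\lambda+n}+\frac{n^2}{(\lambda+n)^2}\Big(\frac{n\lambda}{\lambda+n}-A\Big)^{-1}$$
gives $\|(\lambda-B_n)^{-1}\|\le3$ for $\operatorname{Re}\lambda\ge0$.

Use (9) with $E_n=E_0$, $S_n=B_n+I$ and $W_n\subset\{\ell\le1/(2n)\}$. Then $\ell(x)\|A_n(x)\|\le1$ on $W$. Moreover, $\|(i\xi-A_n(x))^{-1}\|\le6$ for all real $\xi$. For $\theta_n(x)\ge\frac12$ this follows from the resolvent bound for $B_n$. For $\theta_n(x)\le\frac12$ it follows from $\|e^{tA_n(x)}\|\le e^{-t/2}$.

Let $x\in W$ with $\ell=\ell(x)>0$. Choose $\xi'\equiv\xi\pmod{2\pi/\ell}$ with $|\xi'|\le\pi/\ell$, and put $Z=\ell(A_n(x)-i\xi')$. Then $\|Z\|\le1+\pi$. The function $b(z)=z/(e^z-1)$ is holomorphic for $|z|<2\pi$, so
$$\ell\,(I-e^{\ell(A_n(x)-i\xi)})^{-1}=(i\xi'-A_n(x))^{-1}b(Z)$$
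is bounded by an absolute constant. By Lemma 4, $\Gamma-i\xi$ is bounded below uniformly in $\xi$. Since $T^t$ is contractive, $i\mathbb R\subset\rho(\Gamma)$, and the resolvent is bounded there.

On the other hand, testing on functions concentrated near $x_n$ gives
$$\|T^t\|\ge\sup_n\|\Phi(x_n,t)\|\ge\sup_n\|e^{tB_n}\|\ge1.$$
So $T^t$ has spectral radius $1$, and (G) fails for every $t>0$. ∎

*Proof of necessity when $\inf\Pi>0$.* Suppose that $x_n\in X_c$ and $\ell_n=\ell(x_n)\to L\in(0,\infty)$. Choose $W_n\subset\{|\ell-\ell_n|<\ell_n/(2n)\}$. As in [Z], let $S_n$ be the nilpotent shift on the Euclidean space $E_n=\mathbb C^n$. Put $\Delta=\{\lambda:|\lambda+1|\le1\}$. We claim that
$$\sigma(\Gamma)\subset\{\operatorname{Re}\lambda\le-1\}\cup\big(\Delta+\tfrac{2\pi i}L\mathbb Z\big).\tag{11}$$

Let $\lambda$ lie outside this set, and put $F_\ell(w)=1-e^{\ell(w-1-\lambda)}$. For $\ell$ near $L$, these functions are uniformly bounded away from zero on $|w|\le1$. Von Neumann's inequality therefore bounds $F_{\ell(x)}(\theta_n(x)S_n)^{-1}$ uniformly for $x\in W_n$ and $n\ge n_0$, say.

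For all other pairs $(n,x)$ with $x\in W$, we have $(\theta_n(x)S_n)^{n_0}=0$. The inverse is then a Taylor polynomial of $1/F_\ell$ of degree less than $n_0$. It is uniformly bounded because $F_\ell(0)\ne0$ and $\ell$ stays in a compact subset of $(0,\infty)$.

By Lemma 4, $\lambda\notin\sigma_{ap}(\Gamma)$. The complement of the set in (11) is connected and contains the open right half-plane, so (11) follows.

The unit vector $w_n=n^{-1/2}(1,\dots,1)$ satisfies $|A_n(x_n)w_n|=n^{-1/2}$. Regarding it as a constant field and using (2), we get $\gamma_{x_n}(2\pi m/\ell_n)\le n^{-1/2}$ for all $m\in\mathbb Z$. By Lemma 1, for any integers $m_n$ there are unit vectors $f_n$ with $(\Gamma-2\pi im_n/\ell_n)f_n\to0$. Hence
$$\text{every limit point of }\exp(2\pi im_nt/\ell_n)\text{ belongs to }\sigma(T^t).\tag{12}$$

If $\Pi\ne\varnothing$, take all $x_n$ equal and $t/L$ irrational. Then $\mathbb T\subset\sigma(T^t)$ by (12), whereas $\mathbb T\cap\exp(t\sigma(\Gamma))$ is countable by (11). So (S) fails.

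If $L$ is an accumulation point of $\Pi$, take $\ell_n\ne L$ and $t=L$. The numbers $\exp(2\pi iL/\ell_n)$ tend to $1$ and eventually differ from $1$, so (12) again gives $\mathbb T\subset\sigma(T^L)$. By (11), the closure of $\exp(L\sigma(\Gamma))$ lies in $\{|z|\le e^{-L}\}\cup\exp(L\Delta)$, which meets $\mathbb T$ only at $1$. So (W) fails. This completes the proof of Theorem 4. ∎

On $C_0(X;E)$, the condition $\sigma(T^t)\cap\mathbb T=\varnothing$ is equivalent to exponential dichotomy of the cocycle [LS1]. It can be tested on a bounded segment of the imaginary axis.

**Theorem 5.** *Let $\ell_*=\inf\Pi\in(0,\infty]$. For every cocycle and every $t>0$, the following are equivalent:*

1. *$\sigma(T^t)\cap\mathbb T=\varnothing$;*
2. *$i\xi\in\rho(\Gamma)$ for all $|\xi|\le\pi/\ell_*$.*

*Proof.* The implication (1)⇒(2) is the spectral inclusion. Assume (2), and rescale so that $t=1$. By Lemma 1 and the periodicity of $\gamma_x$, the numbers $\gamma_x(\xi)$ are bounded away from zero for $x\in X_c$ and $\xi\in\mathbb R$. Lemmas 2 and 3(2), applied to the cocycles $e^{-i\xi s}\Phi(x,s)$, give $\sigma_{ap}(T^1)\cap\mathbb T=\varnothing$.

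Consequently $i\mathbb R$ misses $\sigma_{ap}(\Gamma)$. Since $0\in\rho(\Gamma)$, connectedness gives $i\mathbb R\subset\rho(\Gamma)$. Hence $T^1-z$ also has dense range for every $z\in\mathbb T$. ∎

*Remark.* For translations of the line, $\ell_*=\infty$, and Theorem 5 reduces to the criterion $0\in\rho(\Gamma)$ of [LM1, Theorem 4]. The cocycles $e^{i\xi t}$ over a circle show that the segment cannot be shortened. When $\ell_*=0$, the first counterexample above shows that even a resolvent bound on the whole axis does not suffice. Noninvertible base dynamics and merely measurable cocycles are not treated here.
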